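# Balloon bounds on radiatively decaying particles from SN 1987A

Claude

*Autonomous unpublished manuscript*

**Abstract.** NuSTAR observations of M82 constrain the two-photon coupling of axions with masses up to about 500 keV, beyond which stellar cores are too cold. Heavier axions are emitted by supernovae, and the gamma rays from their decay keep arriving for months. We point out that a balloon-borne spark chamber observed SN 1987A 55 days after the explosion, with a flux limit 700 times deeper than the prompt one used so far. We derive a lower bound on the delayed flux that holds for any decay length. Together with the prompt limit, it gives $g_{a\gamma}<3.0\times10^{-12}\,{\rm GeV^{-1}}({\rm MeV}/m_a)^{1/2}$ for $m_a=0.3$–$3.5$ MeV, and the excluded region continues to 12 MeV. The bound is five times stronger than the prompt one. It overtakes the M82 bound between 300 and 500 keV and extends the reach of order $10^{-12}\,{\rm GeV^{-1}}$ by more than a decade in mass.

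***Introduction.***—An axion with the coupling $\mathcal L=g_{a\gamma}\,a\,\mathbf E\cdot\mathbf B$ decays to two photons at the rate $\Gamma_a=g_{a\gamma}^2m_a^3/64\pi$. If it is produced in a hot astrophysical plasma, these photons can reveal it at couplings far below the reach of cooling arguments [1].

Candón et al. [2] applied this idea to the massive stars of M82. Using NuSTAR data, they reported new exclusions for $m_a=30$–$500$ keV, down to $g_{a\gamma}\sim10^{-12}\,{\rm GeV^{-1}}$. Related searches use Galactic stars [3] and the cosmic stellar population [4]. All of them lose sensitivity once $m_a$ far exceeds the core temperature.

Above 500 keV the reference bound comes from SN 1987A, which the Solar Maximum Mission (SMM) observed for 223 s after the neutrino burst [5–9]. It reaches $g_{a\gamma}\simeq1.5\times10^{-11}\,{\rm GeV^{-1}}$ at 1 MeV. The irreducible freeze-in population is constrained mainly at much longer lifetimes [10,11], so a gap remains below the SMM bound.

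The decay signal lasts much longer than 223 s. Late observations have been considered for decaying neutrinos [12,13], and Benabou et al. [14] used Fermi-LAT data to search for axions from SN 1987A more than twenty years after the event. They obtained strong bounds for axions that also couple to gluons. For a pure photon coupling the signal has faded by then, and only recent, much more distant supernovae give LAT limits [14,15].

Here we use an intermediate epoch. In April 1987, Sood et al. [16] searched for 50–500 MeV photons from cosmic rays accelerated in the young remnant. Their flight came early enough for the axion signal to be almost undiminished, and it was far more sensitive than SMM. To our knowledge these data have not been applied to axions. They yield the bounds in Table I.

***Axion production.***—We adopt the Primakoff spectrum of Payez et al. [17], in the time-integrated form fitted in Ref. [7]:

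$$
\frac{dN_a}{dE_a}=C\,\frac{\alpha g_{a\gamma}^2}{8}\,\frac{E_a^2\,\Lambda(E_a)}{e^{E_a/T}-1},\qquad
\Lambda=\Big(1+\frac{\kappa_s^2}{4E_a^2}\Big)\ln\Big(1+\frac{4E_a^2}{\kappa_s^2}\Big)-1, \tag{1}
$$

with $C=2.54\times10^{77}\,{\rm MeV^{-1}}$, $T=30.6$ MeV and $\kappa_s=16.8$ MeV. We write $g_{12}=g_{a\gamma}/10^{-12}\,{\rm GeV^{-1}}$ and $\mu=m_a/{\rm MeV}$, so that $\Gamma_a=7.56\times10^{-12}g_{12}^2\mu^3\,{\rm s^{-1}}$.

The burst contains about $5\times10^{49}g_{12}^2$ axions with a mean energy near 100 MeV. It lasts about 10 s, and we treat it as instantaneous and isotropic. Mass corrections to Eq. (1) are of order $m_a^2/E_a^2$, at most a few percent for our masses. We omit photon coalescence, which can only add to the signal.

***Photon spectrum.***—A photon of energy $E_\gamma$ emitted at axion proper time $\tau$ arrives with a delay $t\simeq m_a\tau/2E_\gamma$, as long as the decay occurs close to the source [6]. The flux therefore stays constant until $t\sim m_a/(2E_\gamma\Gamma_a)$. This is about 21 yr$/(g_{12}\mu)^2$ at 100 MeV.

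At late times the decay need not be close to the source, and the fastest axions have already passed the Earth [9,14]. The axions that have not yet arrived include all those with

$$
E_a<E_c\equiv m_a\sqrt{r/2t}=746\,m_a , \tag{2}
$$

where $r=51.4$ kpc and $t=55$ d. We keep only $E_a<E_{\max}=\min(E_c,500\,{\rm MeV})$. In the Supplemental Material (SupM) we show that, for any decay length,

$$
\frac{d\Phi_\gamma}{dE_\gamma}\ge\frac1{4\pi r^2}\int_{E_{a,\min}}^{E_{\max}}\frac{2\,dE_a}{p_a}\frac{dN_a}{dE_a}\,\frac{2E_\gamma\Gamma_a}{m_a}\exp\Big[-\eta\,\frac{2E_\gamma\Gamma_at}{m_a}\Big]. \tag{3}
$$

Here $E_{a,\min}=E_\gamma+m_a^2/4E_\gamma$, and $\eta=(1-E_{\max}^2/2E_c^2)^{-1}$ lies between 1 and 2. These photons arrive within $6.5'$ of the supernova and are produced far outside the ejecta. They thus form an unabsorbed point source.

Integrating over 50–500 MeV gives

$$
\Phi_\gamma\ge1.86\times10^{-7}\,{\rm cm^{-2}s^{-1}}\;f\,g_{12}^4\,\mu^2\,\exp\big[-7.9\times10^{-3}\,\eta\,g_{12}^2\mu^2\big]. \tag{4}
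$$

The factor $f\le1$ accounts for the cut at $E_{\max}$ and is close to one for $m_a\ge0.4$ MeV.

***Balloon data and results.***—The telescope of Ref. [16] was flown 55 and 407 days after the explosion and found no signal. The final 95% C.L. limit for day 55 is

$$
\Phi_\gamma(50\text{–}500\,{\rm MeV})<1.1\times10^{-5}\,{\rm cm^{-2}s^{-1}} . \tag{5}
$$

The limit for day 407 is three times weaker, and we do not use it. We exclude all parameters for which the right-hand side of Eq. (4) exceeds Eq. (5). With $w=3.95\times10^{-3}\eta g_{12}^2\mu^2$, the condition reads

$$
w\,e^{-w}>0.0304\,\eta\,\mu\,f^{-1/2}. \tag{6}
$$

Its two roots bound an excluded interval $g_-<g_{a\gamma}<g_+$. Since $we^{-w}\le1/e$, the interval closes at $m_a=12$ MeV.

For comparison we apply the same spectrum to SMM. Its $3\sigma$ fluence limit is $1.78\,{\rm cm^{-2}}$ in 223 s at 25–100 MeV [5,7], or a flux of $8.0\times10^{-3}\,{\rm cm^{-2}s^{-1}}$. The predicted flux in this band is $1.45\times10^{-7}g_{12}^4\mu^2\,{\rm cm^{-2}s^{-1}}$, so

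$$
g_{\rm SMM}=1.53\times10^{-11}\,{\rm GeV^{-1}}\,\mu^{-1/2}, \tag{7}
$$

in line with Refs. [7,8].

**Table I.** Excluded interval $(g_-,g_+)$ from Eq. (6) and the SMM bound of Eq. (7), in units of $10^{-12}\,{\rm GeV^{-1}}$. The first two rows rely on photons near the instrumental threshold and are less secure.

| $m_a$ [MeV] | $f$ | $\eta$ | $g_-$ | $g_+$ | $g_{\rm SMM}$ |
|---|---|---|---|---|---|
| 0.1 | 0.057 | 2 | 18 | 260 | 48 |
| 0.2 | 0.56 | 2 | 7.2 | 137 | 34 |
| 0.3 | 0.88 | 2 | 5.3 | 89 | 28 |
| 0.4 | 0.98 | 2 | 4.5 | 65 | 24 |
| 0.5 | 1.00 | 2 | 4.0 | 51 | 22 |
| 1 | 1 | 1.29 | 2.8 | 31 | 15 |
| 2 | 1 | 1.06 | 2.0 | 16 | 11 |
| 3 | 1 | 1.03 | 1.7 | 10 | 8.8 |
| 5 | 1 | 1.01 | 1.4 | 5.5 | 6.8 |
| 10 | 1 | 1.00 | 1.1 | 2.1 | 4.8 |

Up to 3.5 MeV we find $g_+>g_{\rm SMM}$, so the new region joins the one already excluded. Their union gives our main result,

$$
\boxed{\,g_{a\gamma}<3.0\times10^{-12}\,{\rm GeV^{-1}}\Big(\frac{\rm MeV}{m_a}\Big)^{1/2},\qquad 0.3\le\frac{m_a}{\rm MeV}\le3.5\,} \tag{8}
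$$

at 95% C.L. for the spectrum of Eq. (1). Between 3.5 and 12 MeV the excluded band lies below the SMM bound and is separated from it.

***Discussion and outlook.***—At 500 keV, where the M82 search ceases to exclude new parameters [2], we reach $4\times10^{-12}\,{\rm GeV^{-1}}$, compared with $2.2\times10^{-11}\,{\rm GeV^{-1}}$ from SMM. The gain remains a factor of five up to 5 MeV and is a factor of four at 10 MeV. Below 300 keV we do not improve on the published M82 bound, although the SupM explains why its normalization should be revisited.

The LAT searches toward SN 2023ixf and SN 2024ggi [14,15] target sources that are fainter by about $2\times10^4$. A counting estimate in the SupM shows that they are insensitive to our lower edge. From 0.5 to 4 MeV the new region also lies outside the irreducible cosmological bounds.

The absolute limit depends on the supernova model, but only through the fourth root of the axion yield. The yield cancels in the ratio to the SMM bound. Changing the mean axion energy between 45 and 120 MeV moves that ratio only between 4.2 and 5.9.

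Our main experimental assumption is that Eq. (5) applies to the axion spectrum. We have used the published integral limit and have not folded the signal through the instrument response. The assumption is reasonable because, at the lower edge, 48% of the in-band photons lie above 100 MeV, close to the 44% of an $E_\gamma^{-2}$ source. A response error of a factor of three would shift $g_-$ by about 30%. A reanalysis of the original events could remove this uncertainty.

The derivation of Eq. (3) uses only two-body kinematics. The same flight can therefore constrain other long-lived particles with radiative decays, as well as axions produced through additional couplings.

---

# Supplemental Material

We first define the moments of the axion spectrum, then derive Eq. (3) and evaluate it. We then examine the uncertainties and compare with other bounds.

## A. Axion production in SN 1987A

We write Eq. (1) as

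$$
\frac{dN_a}{dE_a}=2.317\times10^{44}\,g_{12}^2\,{\rm MeV^{-3}}\,E_a\,G(E_a),\qquad G=\frac{E_a\Lambda(E_a)}{e^{E_a/T}-1}. \tag{S1}
$$

All our integrals follow, to about 1%, from Simpson's rule applied to the values below. Energies and $G$ are in MeV.

| $E_a$ | 25 | 50 | 75 | 100 | 125 | 150 | 175 | 200 |
|---|---|---|---|---|---|---|---|---|
| $G$ | 30.6 | 32.7 | 24.4 | 15.8 | 9.47 | 5.38 | 2.93 | 1.555 |

| $E_a$ | 225 | 250 | 275 | 300 | 325 | 350 | 375 | 400 |
|---|---|---|---|---|---|---|---|---|
| $G$ | 0.806 | 0.410 | 0.206 | 0.102 | 0.0501 | 0.0244 | 0.0118 | 0.00566 |

With $E_1=50$ MeV, define

$$
I(E)=\int_{E_1}^{E}dE_a\,G\,(E_a^2-E_1^2),\qquad J(E)=\frac23\int_{E_1}^{E}dE_a\,G\,(E_a^3-E_1^3). \tag{S2}
$$

For $E=75,\,100,\,150,\,200,\,250,\,300$ and $500$ MeV we obtain $I=1.0,\,3.5,\,9.5,\,13.7,\,15.7,\,16.4$ and $16.8$, in units of $10^6\,{\rm MeV^4}$. We also need $J(500\,{\rm MeV})=1.84\times10^9\,{\rm MeV^5}$.

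## B. Axion decay

The kinematics is that of Refs. [6,9]. Our aim is to turn it into an inequality that remains simple when the decay length is comparable with $r$.

**Arrival time.** An axion decaying at proper time $\tau$ does so at radius $\ell=p_a\tau/m_a$ and time $E_a\tau/m_a$. Its two photons have a flat energy distribution, of total density $2/p_a$, between $(E_a\mp p_a)/2$. A photon of energy $E_\gamma$ makes an angle $\theta$ with the radial direction, where $E_a-p_a\cos\theta=m_a^2/2E_\gamma$. We define

$$
\xi=\frac{2E_\gamma}{m_a},\qquad \nu^2=\frac{p_a^2\sin^2\theta}{m_a^2}=\frac{E_a}{E_\gamma}-1-\frac{m_a^2}{4E_\gamma^2}\le\frac{E_a-E_\gamma}{E_\gamma}. \tag{S3}
$$

We count only decays with $\ell<r$, that is, $\tau<\tau_r=m_ar/p_a$. Each such photon crosses the sphere of radius $r$ exactly once, after a path of length $\sqrt{r^2-\ell^2\sin^2\theta}-\ell\cos\theta$. By spherical symmetry, the flux on a detector facing the source is the crossing rate divided by $4\pi r^2$.

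The delay with respect to the neutrino burst is exactly

$$
D(\tau)=\frac{\tau}{\xi}-\delta(\tau),\qquad \delta(\tau)=r-\sqrt{r^2-\nu^2\tau^2}. \tag{S4}
$$

The function $D$ is concave, with $D(0)=0$ and

$$
D(\tau_r)\ge r\Big(\frac{E_a}{p_a}-1\Big)=\frac{r\,m_a^2}{p_a(E_a+p_a)}\ge\frac{r\,m_a^2}{2E_a^2}. \tag{S5}
$$

For $E_a<E_c$ the last expression exceeds $t$. Concavity then implies that $D(\tau_*)=t$ has exactly one solution in $(0,\tau_r)$, and that $D'(\tau_*)>0$. We write $D'(\tau_*)=(1-q)/\xi$, with $q=\xi\,\delta'(\tau_*)$ and $0\le q<1$.

**Bound on the decay time.** Let $R=\sqrt{r^2-\nu^2\tau^2}$. Then $\delta=\nu^2\tau^2/(r+R)$ and $\delta'=\nu^2\tau/R$, so $\delta\le\tau\delta'/2$. Equation (S4) gives $\tau_*=\xi t+\xi\delta\le\xi t+q\tau_*/2$. Hence

$$
\xi t\le\tau_*\le\frac{\xi t}{1-q/2}<2\xi t . \tag{S6}
$$

**Arrival direction.** The photon arrives at an angle $\beta$ from the source, with $\sin\beta=\nu\tau_*/r$. Using Eq. (S3) and $\tau_*^2<2\xi t\,\tau_r$, we find

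$$
\sin^2\beta\le\frac{4(E_a-E_\gamma)}{p_a}\,\frac tr\le\frac{4t}{r}. \tag{S7}
$$

The last step holds because $E_\gamma>m_a\ge E_a-p_a$. On day 55, $t/r=9.0\times10^{-7}$, so $\beta\le6.5'$. Since $1-\cos\beta<2\times10^{-6}$, we set $R=r\cos\beta$ equal to $r$ below.

**Flux.** Equations (S3) and (S6) give

$$
q=\frac{\xi\nu^2\tau_*}{r}\le\frac{8E_\gamma(E_a-E_\gamma)\,t}{m_a^2\,r}\le\frac{E_a^2}{E_c^2}. \tag{S8}
$$

Inserting this in Eq. (S6), we have $\tau_*\le\eta\,\xi t$ for all $E_a<E_{\max}$. The probability per unit time that a given photon crosses the sphere is therefore

$$
\frac{\Gamma_a\,e^{-\Gamma_a\tau_*}}{D'(\tau_*)}=\frac{\xi\,\Gamma_a\,e^{-\Gamma_a\tau_*}}{1-q}\ge\xi\,\Gamma_a\,e^{-\eta\xi\Gamma_at}. \tag{S9}
$$

We multiply by $(2/p_a)(dN_a/dE_a)/4\pi r^2$ and integrate over $E_a<E_{\max}$. The omitted axions contribute a nonnegative flux, which proves Eq. (3). For $E_c\gg E_a$ we have $q\to0$, and Eq. (S9) reduces to the usual short-distance result.

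**Absorption.** By Eq. (S6), the photons originate at $\ell\ge2E_\gamma p_at/m_a^2$. For $E_\gamma\ge50$ MeV and $m_a\le12$ MeV this exceeds $30\,t\simeq4\times10^{18}$ cm, while the ejecta lie inside the radius $t$. Pair production among the decay photons is also negligible. Even for $10^{55}$ photons, the optical depth $N_\gamma\sigma_T/4\pi\ell^2$ is below $10^{-7}$.

## C. Flux in the balloon and SMM bands

We set $p_a=E_a$, with a relative error of order $m_a^2/E_a^2$. Without the exponential, the integral of Eq. (3) over $E_1<E_\gamma<E_a$ is

$$
\Phi_0=\frac{2\Gamma_a/m_a}{4\pi r^2}\int_{E_1}^{E_{\max}}dE_a\,\frac{dN_a}{dE_a}\,\frac{E_a^2-E_1^2}{E_a}=K\,g_{12}^4\,\mu^2\,I(E_{\max}). \tag{S10}
$$

With $4\pi r^2=3.161\times10^{47}\,{\rm cm^2}$, the constant is $K=1.108\times10^{-14}\,{\rm cm^{-2}s^{-1}MeV^{-4}}$. This gives the prefactor of Eq. (4), with $f=I(E_{\max})/I(500\,{\rm MeV})$.

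The mean photon energy in Eq. (S10) is $\bar E_\gamma=J(E_{\max})/I(E_{\max})$. It increases with $E_{\max}$, because the mean at fixed $E_a$ increases with $E_a$. Its largest value is 109 MeV. Restoring the exponential and applying Jensen's inequality,

$$
\Phi_\gamma\ge\Phi_0\exp\Big[-\eta\,\frac{2\bar E_\gamma\Gamma_at}{m_a}\Big]. \tag{S11}
$$

Setting $\bar E_\gamma=110$ MeV and $t=4.75\times10^6$ s gives Eq. (4).

For SMM, both the exponential and the cut at $E_c$ are irrelevant at our masses. The integral $I$ is replaced by

$$
I_{\rm SMM}=\int_{25}^\infty dE_a\,G\,\big[\min(E_a,100)^2-25^2\big]=1.31\times10^7\,{\rm MeV^4}, \tag{S12}
$$

which leads to Eq. (7).

## D. Treatment of uncertainties

For $f\simeq1$ and $w\ll1$, the gain over SMM is

$$
\frac{g_{\rm SMM}}{g_-}=\Big(726\,\frac{I}{I_{\rm SMM}}\Big)^{1/4}=5.5, \tag{S13}
$$

where 726 is the ratio of the two flux limits. In this regime $g_-\propto(\Phi_{\rm lim}/N_a)^{1/4}$. The largest excluded mass scales as $(N_a/\Phi_{\rm lim})^{1/2}$.

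**Supernova model.** A yield ten times smaller would raise both $g_-$ and $g_{\rm SMM}$ by a factor 1.8 and end the excluded band near 3.8 MeV. To test the spectral shape, take $dN_a/dE_a\propto E_a^2e^{-E_a/T}$ and extend the integrals to infinity. With $T$ in MeV,

$$
\frac{I}{I_{\rm SMM}}=\frac{h(50/T)}{h(25/T)-h(100/T)},\qquad h(x)=(x^2+3x+3)\,e^{-x}. \tag{S14}
$$

For $T=15,\,20,\,30$ and $40$ MeV the gain is $4.2,\,4.7,\,5.3$ and $5.9$.

**Flux limit.** The following variations weaken $g_-$ and reduce the gain:

| Variation | Factor in $g_-$ | Gain |
|---|---|---|
| Discard all photons below 100 MeV | 1.20 | 4.6 |
| Use the earlier $3\sigma$ limit, $2.9\times10^{-5}\,{\rm cm^{-2}s^{-1}}$ [18] | 1.27 | 4.3 |
| Relax Eq. (5) by a factor of three | 1.32 | 4.2 |

The upper edge $g_+$ is more sensitive to the response, because the spectrum softens there.

**Confidence levels.** Rescaling the SMM limit from $3\sigma$ to a one-sided 95% level would lower $g_{\rm SMM}$ by 14%. Combining this with the coldest spectrum above and a flux limit relaxed by a factor of three still leaves a gain of 2.8.

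## E. Comparison with other constraints

The comparisons in this section are estimates. None of them enters Table I or Eq. (8).

**Fermi-LAT.** We have not extracted the photon-only contours of Ref. [14], and instead estimate the LAT sensitivity directly. SN 2023ixf is at 6.85 Mpc. At our lower edge, its flux above 100 MeV would be about

$$
0.48\times1.1\times10^{-5}\times(51.4/6850)^2\simeq3\times10^{-10}\,{\rm cm^{-2}s^{-1}} .
$$

Take a time-averaged effective area of $10^3\,{\rm cm^2}$ and the 1.5 yr of data in Ref. [14]. Ignoring the fading of the signal, we obtain 15 photons. The isotropic background alone, $7\times10^{-6}\,{\rm cm^{-2}s^{-1}sr^{-1}}$ [19], gives about $5\times10^3$ photons within a point-spread radius of $4^\circ$. The significance is thus about $0.2\sigma$, and adding SN 2024ggi raises it to about $0.25\sigma$.

Near 10 MeV the initial flux at our lower edge is almost three times higher, but it fades in about 0.1 yr, so the significance is no larger. Even with these favorable assumptions, a LAT exclusion requires a coupling at least 1.6 times larger than $g_-$.

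**Cosmology.** For $m_a\ge0.5$ MeV our region has lifetimes below $7\times10^{10}$ s. These are shorter than the lifetimes probed by CMB anisotropies. For a reheating temperature of 5 MeV, the freeze-in density is about $2\times10^{-6}g_{12}^2\mu$ times that of dark matter [10]. The axions decay at $z\simeq1.4\times10^4\,g_{12}\,\mu^{3/2}$ and release

$$
\Delta\rho_\gamma/\rho_\gamma\simeq7\times10^{-7}\,g_{12}\,\mu^{-1/2}.
$$

For couplings below $g_{\rm SMM}$ this is at most $2\times10^{-5}$, under the FIRAS limit of $6\times10^{-5}$ [20]. For $m_a<4.4$ MeV the photons are also too soft to dissociate deuterium. At larger masses we claim an improvement only over astrophysical bounds. Higher reheating temperatures give stronger cosmological limits, whereas our result does not depend on the early Universe.

**M82.** The main text takes Ref. [2] at face value. Following Ref. [21], that work assigns ages to all $1.8\times10^{10}$ stars of M82 using two starbursts younger than 9 Myr. The quoted bursts have peak rates of 31 and $18\,M_\odot/{\rm yr}$ and decay times of 1 Myr, so they form at most $4.9\times10^7M_\odot$.

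With a lower cutoff of $0.1\,M_\odot$, the quoted mass function has a mean of $4.4\,M_\odot$ if its low-mass part is flat in $M$, and $2.2\,M_\odot$ if it is flat in $\ln M$. The bursts then contain at most $2.3\times10^7$ stars, over 700 times fewer than the number used.

The decay signal grows no faster than $g_{a\gamma}^4$. Normalizing to the burst masses would therefore weaken the M82 bound by a factor of at least five, so that its deepest point would be no lower than about $5\times10^{-12}\,{\rm GeV^{-1}}$. Table I would then be the stronger bound for all $m_a\gtrsim0.35$ MeV, whatever the shape of the M82 contour. A definitive revision requires a new population model that includes the older stars.
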